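# A short proof of the (4/3 + ε)-approximation for strip packing with polynomially bounded width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Rau showed that strip packing with $n$ items and strip width $W$ can be approximated within $4/3+\varepsilon$ in time $(nW)^{1/\varepsilon^{O(2^{1/\varepsilon})}}$. We give a short, self-contained proof. Its main step reorders the tall items while displacing only a small area of other items, which makes the repacking arguments of the earlier proofs unnecessary. The same proof lowers the exponent of the running time to a polynomial in $1/\varepsilon$.

## 1 Introduction

In strip packing we are given a width $W\in\mathbb N$ and a set $I$ of $n$ rectangular items, where item $i$ has integral width $w_i\le W$ and integral height $h_i$. A packing places the items in $[0,W]\times[0,\infty)$, without rotation and with disjoint interiors. Its height is the largest $y$-coordinate it uses, and $\mathrm{OPT}$ is the least possible height. We write $A(U)$ for the total area of a set $U$ of items and $h(U)$ for its total height. Real coordinates are harmless, since rounding all corners down keeps a packing of integral items feasible.

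An algorithm is pseudo-polynomial if its running time is polynomial in $n$ and $W$. Jansen and Rau [9] and, independently, Gálvez, Grandoni, Ingala and Khan [6] found such algorithms with ratio $4/3+\varepsilon$. Both build on the work of Nadiradze and Wiese [13].

**Results and methodology.** These algorithms keep the tall items, whose height exceeds $\mathrm{OPT}/3$, inside the slightly stretched optimal packing area. A band of height $\mathrm{OPT}/3$ above it takes the items that are left over. The tall items are sorted so that their positions can be guessed. Sorting displaces the items lying between two tall items, and these can fill the entire band. A repacking lemma then has to win back a sliver of the band for the other leftovers.

We avoid the displacement. Before sorting, we redistribute the slices that lie between tall items, so that nearly every upper tall item needs the same clearance along its whole width. We then sort by this clearance, and the slices travel with the tall items (Lemma 6). This has two consequences.

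- We need no repacking lemma, no pseudo items, no shifting of tall items to box borders, no second rounding of tall items and boxes, and no distinction between high and low boxes.
- The band stays free, so leftovers of small *constant* area are affordable. The pigeonhole argument that separates the item sizes then needs only a constant number of rounds.

**Theorem 1.** *For every $\varepsilon\in(0,1/2]$, a packing of height at most $(4/3+\varepsilon)\mathrm{OPT}$ can be computed with $(nW)^{(1/\varepsilon)^{O(1)}}$ operations. In particular, $(nW)^{1/\varepsilon^{O(2^{1/\varepsilon})}}$ operations suffice.*

The constant in $O(1)$ is absolute, but very large.

The redistribution step and the treatment of items of almost full width in Lemma 8 are the new parts. The other ingredients are known, although we prove them in the form we need.

- Rounding to a grid, slicing narrow items, and sorting two layers of tall items against each other come from [13].
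- Lemma 5 and the counting argument in Lemma 6 adapt the reordering of [9, Lemma 6]. The gaps in Lemma 8 follow [9, Lemma 3].
- Filling containers by one dynamic program comes from [6].
- Lemma 7 is the linear grouping and configuration argument of [5, 12], and Lemmas 1 and 2 are standard.
- Sorting by clearance resembles the earliest-due-date rule in scheduling.

**Related work.** Baker, Coffman and Rivest [2] began the study of strip packing, and Coffman, Garey, Johnson and Tarjan [4] analysed the shelf algorithms. In polynomial time, Schiermeyer [14] and Steinberg [15] reached ratio $2$, and Harren, Jansen, Prädel and van Stee [7] reached $5/3+\varepsilon$. A ratio below $3/2$ would imply P = NP. Kenyon and Rémila [12] gave an asymptotic approximation scheme. Bansal et al. [3] gave an approximation scheme for maximizing the area packed into a rectangle, but it may leave out tall items.

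In pseudo-polynomial time the ratio fell from $3/2+\varepsilon$ [11] to $7/5+\varepsilon$ [13] and then to $4/3+\varepsilon$ [6, 9]. Jansen and Rau [10] later obtained $5/4+\varepsilon$ through a more elaborate reordering. This matches the lower bound of $5/4$ from [8], which improved the bound $12/11$ from [1].

**Organization of this paper.** Section 2 rounds and classifies the items. Section 3 reorders the tall items. Section 4 derives a packing into few containers, and Section 5 shows how to find one.

## 2 Simplifying the instance

Assume $n\ge 2$, $\varepsilon\le 1/3$ and $1/\varepsilon\in\mathbb N$. We prove the ratio $4/3+3\varepsilon$, which gives Theorem 1 after rescaling $\varepsilon$.

**Lemma 1.** *At the cost of a factor $1+\varepsilon$, we may assume that all heights are integers of size at most $n/\varepsilon$.*

*Proof.* Round the heights up to multiples of $u=\varepsilon h_{\max}/n$. Order the items of an optimal packing by their bottom edges, and raise the $j$-th item by $(j-1)u$. This makes room for the rounded items and adds at most $nu\le\varepsilon\,\mathrm{OPT}$ to the height. Take $u$ as the new unit. ∎

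From now on $\mathrm{OPT}$ refers to the rounded instance, so it is an integer of size at most $n^2/\varepsilon$. Divide all widths by $W$ and all heights by $(1+\varepsilon)\mathrm{OPT}$. We will pack the items into the unit square and a *band* above it of height

$$\tau=\frac1{3(1+\varepsilon)}\ge\frac14 .$$

Before scaling, these have total height $(4/3+\varepsilon)\mathrm{OPT}$. The square consists of $W$ *columns* of width $1/W$.

**Lemma 2.** *There is a number $\delta$ with $\varepsilon^{O(1)}\le\delta\le\varepsilon/1000$ and $1/\delta\in\mathbb N$ such that, for $\mu=\delta^{60}$, the set $Z$ of items with width or height in $(\mu,\delta]$ has area at most $1/2000$.*

*Proof.* Let $\delta_0=\varepsilon/1000$ and $\delta_{j+1}=\delta_j^{60}$. The ranges $(\delta_{j+1},\delta_j]$ for $0\le j<4000$ are disjoint, and each item has a side length in at most two of them. Since $A(I)\le1$, one of these $\delta_j$ works. ∎

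Put $N=\delta^{-2}$, so that $\mu=N^{-30}$, and put $\gamma=1/25$. We classify the items as follows.

| class | width | height |
|---|---|---|
| large, $L$ | $w>\delta$ | $h>\delta$ |
| tall, $T$ | $w\le\delta$ | $h>\tau$ |
| vertical, $V$ | $w\le\mu$ | $\delta<h\le\tau$ |
| broad, $B$ | $w>1-\gamma$ | $h\le\delta$ |
| horizontal, $H$ | $\delta<w\le1-\gamma$ | $h\le\mu$ |
| small, $S$ | $w\le\mu$ | $h\le\mu$ |

The remaining items form the set $M\subseteq Z$ of medium items. Call an item *thin* if $w\le\delta$ and $h\le\tau$, and *flat* if $w\le1-\gamma$ and $h\le\delta$. Only thin and flat items will go into the band. Vertical items are thin, horizontal and small items are flat, and every medium item is thin or flat.

The *grid lines* are the horizontal lines at heights $0,1/N,\dots,1$.

**Lemma 3.** *The heights of the items in $L\cup T\cup V$ can be increased so that $I$ has a packing in the unit square with the following properties.*

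1. *All vertical edges lie on column borders, and the horizontal edges of the items in $L\cup T\cup V$ lie on grid lines.*
2. *The tall items are divided into lower and upper items. Each column meets at most one of each kind, and if it meets both, the upper one lies above the lower one.*

*Proof.* Stretch an optimal packing with integral coordinates to the height of the square. Item $i$ then owns a rectangle of height $(1+\varepsilon)h_i$. If $h_i>\delta$, the surplus $\varepsilon h_i$ is at least $2/N$. We can therefore move the top and bottom of the rectangle inwards to grid lines and enlarge the item to fill what remains. Every other item is placed at the bottom of its rectangle.

The stretched rectangle of a tall item has height greater than $1/3$. If it starts below $1/3$, it crosses the line $y=1/3$, and we call the item lower. Otherwise it crosses $y=2/3$, and we call the item upper. This gives property 2. ∎

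In Sections 3 and 4 we work with this packing, after removing $S$ and $M$. Items keep their classes. We write $\bar A$ for areas after the enlargement, so $\bar A(I)\le1$.

A *box* is an axis-parallel rectangle in the square. A *container* is a box that is designated either as a *row*, holding items side by side, or as a *stack*, holding items on top of each other.

## 3 Reordering the tall items

Cut the vertical items along the column borders into *slices*. Tall items are never cut. The wide items will be represented by obstacles, which we choose in Section 4.

**Lemma 4.** *Suppose that $T\cup V$ avoids a family of at most $N^2/4$ boxes, called obstacles, whose vertical edges lie on column borders. We can delete slices of total area at most $4A(T\cap Z)+\delta$, and move the other slices and the tall items horizontally, so that we obtain a packing that avoids the obstacles and in which the tall items exactly fill at most $5N^6$ rows.*

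The proof has two parts. We first divide the columns into few intervals with convenient ends, and then sort each interval.

The vertical lines through the edges of the obstacles divide the square into at most $N^2$ *slabs*. Moving something horizontally inside a slab never makes it hit an obstacle.

If a column has no lower item, give it a dummy lower item of height zero at $y=0$, one column wide. Add dummy upper items at $y=1$ in the same way. For a column $x$ define

$$f(x)=\text{top of its lower item},\qquad g(x)=\text{bottom of its upper item}.$$

Then $f(x)\le g(x)$, and each function takes at most $N+1$ values. The setting is symmetric under left-right reflection. It is also symmetric under top-bottom reflection, which exchanges lower and upper items.

An *interval* $J$ is a set of consecutive columns in one slab. An item *crosses* an end of $J$ if it covers the columns on both sides of that end. Dummies never cross an end. An end is *safe* if one of the following holds:

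- **(a)** no upper item crosses it, and any lower item crossing it has its top at most $\min_J g$;
- **(b)** no lower item crosses it, and any upper item crossing it has its bottom at least $\max_J f$.

The interval is *good* if, possibly after reflections, its right end satisfies (a) and its leftmost column maximizes $f$ on $J$. A slab is *trivial* if it meets only one lower and only one upper item.

**Lemma 5.** *Every nontrivial slab can be divided into at most $4N+4$ good intervals.*

*Proof.* By symmetry, assume that the slab meets at least two lower items. Choose one whose top is highest, and cut the slab at an edge of this item that lies strictly inside the slab. No lower item crosses the cut. An upper item crossing it shares a column with the chosen item, so its bottom is at least the maximum of $f$ on the slab. Hence the cut is a safe end of both parts.

Now let $J$ be an interval with a safe end. By symmetry, assume that its right end satisfies (a). Let $x$ be the leftmost column that maximizes $f$ on $J$. The columns of $J$ from $x$ onwards form a good interval.

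Let $J'$ be the rest of $J$, and suppose it is nonempty. Since $f(x-1)<f(x)$, no lower item crosses the right end of $J'$. An upper item crossing it has its bottom at $g(x)\ge f(x)>\max_{J'}f$. Thus $J'$ again has a safe end, and we repeat the step on $J'$.

Each step decreases the number of values of $f$ plus the number of values of $g$ on the remaining interval. So each of the two parts yields at most $2N+2$ good intervals. ∎

**Lemma 6.** *Let $J$ be a good interval. After deleting some slices, we can rearrange its contents by horizontal moves inside $J$, leaving the items that cross its ends in place, so that:*

1. *nothing overlaps, and the tall items meeting $J$ exactly fill at most $N^3$ rows;*
2. *the deleted area is at most the total width inside $J$ of some set $X_J$ of at most $N^3$ tall items.*

*Proof.* Reflect $J$ as in the definition and number its columns $1,\dots,m$. Let $a$ and $b$ be the lower and upper items crossing the left end, and let $t$ be the lower item crossing the right end. Any of them may be absent, and $a=t$ is possible. All other lower and upper items meeting $J$ lie inside $J$, and we call them *movable*.

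The *type* of an item is the pair formed by its bottom and top coordinates. Tall items have at most $p=N(N+1)/2$ types. The *load* of a column is the set of its slices that lie above its lower item. Throughout, $f$ and $g$ refer to the arrangement before any move.

*Redistributing the loads.* For each type, list the columns covered by movable upper items of that type in order of nonincreasing $f$. Deal this list out to the same items in consecutive pieces, giving each item as many columns as it covers. Let $\kappa(i)$ be the largest value of $f$ among the columns dealt to $i$. In each of these columns $g$ equals the bottom of $i$, so

$$\kappa(i)\le\text{bottom of } i. \tag{1}$$

Call $i$ *mixed* if $f$ is not constant on the columns dealt to it. The value of $f$ changes at most $N$ times along each list, and dummies are never mixed. So at most $Np$ items are mixed.

*Sorting.* Arrange the movable lower items between $a$ and $t$ by nonincreasing top. Each takes the slices below it along. Arrange the movable upper items after $b$ by nonincreasing $\kappa$. In both orders, break ties by type.

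Consecutive items of the same type exactly fill a row. With separate rows for $a$, $b$ and $t$, we need at most $p+(N+1)p+3\le N^3$ rows.

*The tall items do not overlap.* Let $f'(z)$ be the top of the lower item now in column $z$. There is no overlap in a column covered by $t$, by (a). There is none in a column covered by $b$, because the bottom of $b$ is $g(1)\ge f(1)=\max_J f$. For any other column $z$, with new upper item $i$, we claim that

$$f'(z)\le\kappa(i). \tag{2}$$

If $a$ exists, its top is $\max_J f$, so $f'$ is nonincreasing on $1,\dots,z$. The values of $f'$ are a permutation of those of $f$. Hence at least $z$ columns $x$ satisfy $f(x)\ge f'(z)$.

The upper items now covering $z,\dots,m$ are movable and have $\kappa\le\kappa(i)$. They were dealt at least $m-z+1$ columns, and each such column $x$ satisfies $f(x)\le\kappa(i)$.

There are only $m$ columns, so one of them satisfies both inequalities. This proves (2). By (1), the two items in column $z$ do not overlap.

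*Putting the loads back.* Let $i$ be a movable upper item that is not mixed. Every load dealt to $i$ lies above height $\kappa(i)$. It also avoids the vertical range of $i$, since it comes from a column whose upper item had the same type. By (2), it fits into any column now covered by $i$ and not by $t$.

Assign these loads one-to-one to the new columns of $i$, and delete those assigned to a column of $t$. Delete also the loads dealt to mixed items and the loads of the columns of $b$. The area of a load is at most the width of its column. So property 2 holds when $X_J$ consists of $b$, $t$ and the mixed items, and $|X_J|\le Np+2\le N^3$. ∎

*Proof of Lemma 4.* Leave the trivial slabs unchanged, and give each of their tall items its own row. Divide the other slabs by Lemma 5 and apply Lemma 6 to every interval. These rearrangements are compatible, because an item crossing an end of an interval never moves.

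There are at most $N^2(4N+4)\le5N^3$ intervals and trivial slabs. We therefore get at most $5N^6$ rows, and $X=\bigcup_J X_J$ has at most $5N^6$ items. Since the intervals are disjoint, the deleted area is at most the total width of $X$.

The items of $X$ of width at most $\mu$ contribute at most $5N^6\mu\le\delta$ to this width. The others belong to $T\cap Z$ and have height greater than $1/4$, so they contribute at most $4A(T\cap Z)$. ∎

## 4 Forming the containers

The next lemma turns sliced items back into whole ones. We use it once for each direction.

**Lemma 7.** *Let $U$ be a set of rectangles of total area at most $1$, each with width in $(\delta,1]$ and height at most $\mu$. Suppose they are cut horizontally into finitely many slices, and all slices except some of total area $\lambda$ are packed into $m\le N^{13}$ disjoint boxes. Then these boxes contain at most $2N^{13}/\delta$ disjoint stacks, of total area at most $A(U)$, that hold all of $U$ uncut, except for a subset of area at most $\lambda+2\delta$.*

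*Proof.* Sort $U$ by nonincreasing width and split it into consecutive groups $U_1,\dots,U_k$, closing each group as soon as its total height reaches $\delta$. Every group has height less than $\delta+\mu$. Since $h(U)\le1/\delta$, we have $k\le N+1$. Let $\omega_j$ be the least width in $U_j$, and let $s_j$ be the total height of the packed slices of $U_j$. Then

$$\sum_j\omega_js_j\le A(U),\qquad \sum_j\omega_j\bigl(h(U_j)-s_j\bigr)\le\lambda .$$

A *configuration* of a box $D$ is a vector $C\in\mathbb Z_{\ge0}^k$ for which $\sum_jC_j\omega_j$ is at most the width of $D$. Counting the slices of each group on a horizontal line through $D$ gives a configuration. If $x_{D,C}$ is the total height over which $C$ occurs in $D$, then

$$\sum_Cx_{D,C}=h(D)\quad\text{for all }D,\qquad \sum_{D,C}C_j\,x_{D,C}=s_j\quad\text{for all }j .$$

Replace $x$ by a basic nonnegative solution of these $m+k$ equations. It has at most $m+k$ nonzero entries. For each of them, reserve a horizontal part of $D$ of height $x_{D,C}$, and place in it, side by side, $C_j$ stacks of width $\omega_j$ for every $j$. This gives $q\le(m+k)/\delta\le2N^{13}/\delta$ stacks of total area $\sum_j\omega_js_j$.

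The $q_j$ stacks made for group $j$ have total height $s_j$. For $j<k$, fill them greedily with the rectangles of $U_{j+1}$, whose widths are at most $\omega_j$. If a rectangle is left over, each of these stacks has unused height less than $\mu$. So the leftover of $U_{j+1}$ has height at most

$$h(U_{j+1})-s_j+\mu q_j\le h(U_j)-s_j+\mu(q_j+1).$$

Multiply by $\omega_j\le1$, sum over $j$, and add $A(U_1)\le\delta+\mu$. The unpacked area is at most $\lambda+\delta+\mu(q+k)\le\lambda+2\delta$. ∎

We now choose the obstacles. A broad item may be too wide to share the band with the thin leftovers, so we keep all broad items in the square.

**Lemma 8.** *There are at most $N^2/4$ disjoint obstacles that avoid $T\cup V$ and have their vertical edges on column borders, with the following property. They contain at most $3N^{13}/\delta$ disjoint containers, of total area at most $\bar A(L\cup B\cup H)+\gamma$, which hold all of $L\cup B\cup H$ except for horizontal items of area at most $\gamma+2\delta$.*

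*Proof.* No horizontal line passes through the interiors of two broad items. Call an item *fixed* if it is large, or if it is broad and a grid line passes through its interior. There are at most $N$ fixed items of each kind. Each becomes an obstacle and its own container.

Cut the square along the grid lines and along the lines through the horizontal edges of the fixed broad items. This gives at most $3N$ *layers*. A fixed, tall or vertical item spans the full height of every layer that it meets, so the part of a layer not covered by these items consists of boxes. Those wider than $\delta$ are called *gaps*, and they are the remaining obstacles. In total there are at most $2N+3N/\delta\le N^2/4$ obstacles.

Every broad item that is not fixed lies within one gap. If we cut the horizontal items at the layer borders, so does each of their slices.

Cut each gap horizontally at the edges of its broad items, and permute the pieces so that those containing a broad item come lowest. Delete the slices in these pieces, and declare their union a stack for the broad items. The broad items have total height at most $1$ and width greater than $1-\gamma$. Hence, over all gaps, the space beside them in these stacks has area at most $\gamma$. This also bounds the deleted area.

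The rest of each gap is a box containing only slices of horizontal items. Apply Lemma 7 to $H$ and these boxes, with $\lambda\le\gamma$. ∎

Combining the lemmas gives the structure that the algorithm will look for.

**Lemma 9 (Structural Lemma).** *There are at most $K=N^{14}$ disjoint containers in the unit square, of total area at most $1-A(S)+\gamma$, that hold all items of $I\setminus S$ except for*

- *a set of thin items of area at most $1/250$, and*
- *a set of flat items of area at most $1/20$.*

*In the units of Lemma 1, the containers have integral corners.*

*Proof.* Take the obstacles and containers of Lemma 8, and apply Lemma 4. The obstacles and the rows of tall items together are $r\le6N^6$ disjoint boxes. The vertical lines through their edges divide the rest of the square into at most $(2r+1)(r+1)\le N^{13}$ boxes. Each surviving slice of a vertical item lies in one of them.

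Apply Lemma 7, with the axes exchanged, to the enlarged vertical items. It packs them into rows, except for an area of at most $4A(T\cap Z)+3\delta$. We now have at most $5N^{13}/\delta+5N^6\le K$ containers. Their total area is at most $\bar A(I\setminus S)+\gamma\le1-A(S)+\gamma$.

Add each medium item to the thin or to the flat leftovers. Recall that $M$ and $T\cap Z$ are disjoint subsets of $Z$, and that $\delta\le1/3000$. The thin leftovers thus have area at most $4A(Z)+3\delta\le1/250$, and the flat ones at most $A(Z)+\gamma+2\delta\le1/20$.

Finally, undo the enlargement of the items. In the units of Lemma 1, round down the lower left corner and the side lengths of every container. The containers stay disjoint and do not grow, and their integral contents still fit. ∎

## 5 Algorithm

**Lemma 10.** *Given containers as in Lemma 9, we can pack all of $I$ into the square and the band with $(nW/\varepsilon)^{O(K)}$ operations.*

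We place the small items and the leftovers by Next Fit Decreasing Height (NFDH). This algorithm takes the items by nonincreasing height and puts them side by side on a shelf, opening a new shelf whenever the next item does not fit.

**Lemma 11 ([4]).** *Let $U$ be a set of items of width at most $w$ and height at most $h$. In a strip of width $a\ge w$, NFDH uses height at most $h+2A(U)/a$. If $a>w$, it also uses height at most $h+A(U)/(a-w)$.*

*Proof.* Let $\eta_1\ge\eta_2\ge\cdots$ be the shelf heights, so $\eta_1\le h$. If shelf $j$ is not the last, its items have area at least $(a-w)\eta_{j+1}$. Together with the first item of shelf $j+1$, they have area at least $a\eta_{j+1}$. Summing over $j$ gives both bounds. ∎

*Proof of Lemma 10.* There are three steps.

*Containers.* Each item of $I\setminus S$ must be assigned to a row that is high enough, to a stack that is wide enough, or to a leftover set for which it qualifies. The only further constraints bound the total width in each row, the total height in each stack, and the areas of the two leftover sets.

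In the units of Lemma 1, these are at most $K+2$ integers between $0$ and $2W\cdot\mathrm{OPT}$. Process the items one at a time, storing one assignment for every reachable vector of totals that respects the bounds. By Lemma 9, this dynamic program finds a feasible assignment. It takes $(nW/\varepsilon)^{O(K)}$ operations.

*Small items.* The lines through the container edges divide the uncovered part of the square into at most $(2K+1)^2\le5K^2$ boxes, of total area at least $A(S)-\gamma$. Consider in turn each box of size $a\times b$ with $a,b>\mu$. Give it unpacked small items for as long as their total area stays at most $(a-\mu)(b-\mu)$. By the second bound of Lemma 11, NFDH packs them into the box.

If small items remain at the end, every box has received area at least $ab-3\mu$. This holds trivially for the skipped boxes. The remaining small items therefore have area at most $\gamma+15K^2\mu\le\gamma+\delta\le1/20$. Add them to the flat leftovers, whose area is then at most $1/10$.

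*The band.* Split the band into a left part of width $1-\gamma$ and a right part of width $\gamma$. By the first bound of Lemma 11, NFDH packs the flat leftovers into the left part, since

$$\delta+\frac{2\cdot(1/10)}{1-\gamma}=\delta+\frac5{24}\le\frac14\le\tau .$$

With the axes exchanged, it packs the thin leftovers into the right part, since

$$\delta+\frac{2\cdot(1/250)}{\tau}\le\delta+\frac4{125}\le\gamma .$$

All items are now packed. ∎

The complete algorithm is as follows.

> 1. Round the heights as in Lemma 1.
> 2. For $G=1,2,\dots,n^2/\varepsilon$, using $G$ in place of $\mathrm{OPT}$:
>    - Choose $\delta$ among the 4000 candidates of Lemma 2. If none qualifies, skip this $G$.
>    - For every family of at most $K$ disjoint containers with integral corners in $[0,W]\times[0,(1+\varepsilon)G]$, try the three steps of Lemma 10.
> 3. Return the first complete packing found, with the original item heights restored.

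*Proof of Theorem 1.* A successful attempt with value $G$ has height at most $(4/3+\varepsilon)G$. By Lemmas 9 and 10, some attempt succeeds no later than $G=\mathrm{OPT}$. Including the loss from Lemma 1, the ratio is at most $(4/3+\varepsilon)(1+\varepsilon)\le4/3+3\varepsilon$.

A container is described by its kind and four integers, so there are $(nW/\varepsilon)^{O(K)}$ families for each $G$. Each attempt takes $(nW/\varepsilon)^{O(K)}$ operations. Since $K=\delta^{-28}\le(1/\varepsilon)^{O(1)}$ and $1/\varepsilon\le(nW)^{\log_2(1/\varepsilon)}$, the total is $(nW)^{(1/\varepsilon)^{O(1)}}$. ∎

## 6 Conclusion

Two layers of tall items can be sorted into few rows while keeping almost all of the area around them. This yields the ratio $4/3+\varepsilon$ with an exponent polynomial in $1/\varepsilon$. The argument relies on each column meeting at most two tall items, so it does not give the ratio $5/4+\varepsilon$ of [10]. It would be interesting to know whether Lemma 4 has an analogue for three layers.
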